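\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pscal}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Dirac-Coulomb operators with arbitrary charge distribution]{Dirac-Coulomb operators with arbitrary charge distribution\\[0.2cm] A necessary and sufficient condition for the distinguished extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

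\begin{document}

\begin{abstract}
We characterize the finite signed measures $\mu$ for which the Dirac operator with potential $-\mu\ast|x|^{-1}$ has a distinguished self-adjoint extension, obtained by removing a cut-off in the potential. Esteban, Lewin and S\'er\'e proved that it exists when all the atoms of $\mu$ have weight less than one, and expected that atoms of weight one could be allowed. We show that it exists if and only if no weight exceeds one and a non-oscillation condition holds at the atoms of weight one, and we describe its domain. For a positive measure, the criterion is that the equation $u''+2(\mu(B_{e^{-t}}(R))-1)u=0$ be non-oscillatory for every $R$. It can be violated by adding an arbitrarily small integrable density to a unit point charge. We also compute the deficiency indices for every finite signed measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

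An electron bound to a heavy nucleus has to be described by the Dirac operator $D_0$, for which the Coulomb potential is not a term of lower order. When the nuclear charge is large, the formal Hamiltonian therefore fails to determine the dynamics. The natural remedy is to cut off the singularities of the potential and then to remove the cut-off. The limit, if there is one, is called the \emph{distinguished} self-adjoint extension. In this article we determine exactly when this procedure succeeds for
\begin{equation}
\boxed{D_0-V_\mu,\qquad V_\mu=\mu\ast\frac1{|x|},}
\label{eq:op}
\end{equation}
where the charge distribution $\mu$ is an arbitrary finite signed measure on $\R^3$.

Esteban, Lewin and S\'er\'e~\cite[Thm.~1]{ELS21} proved that it succeeds if $|\mu(\{R\})|<1$ for all $R$. They expected an analogous theorem for $|\mu(\{R\})|\leq1$ and left this question open. It turns out that the answer cannot be read from the atoms alone. For $\mu\geq0$ we prove that the distinguished extension exists if and only if, for every $R\in\R^3$, the equation
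\begin{equation}
\boxed{u''(t)+2\big(\mu(B_{e^{-t}}(R))-1\big)\,u(t)=0}
\label{eq:SL}
\end{equation}
is non-oscillatory, that is, its non-trivial solutions have no zero for $t$ large. As an example, take $c\geq0$, $0<r_0<1$ and
\begin{equation}
\mu=\delta_0+\frac{c}{2\pi}\,\frac{\1(|x|<r_0)}{|x|^3\,\big|\log|x|\big|^3}\,dx.
\label{eq:example}
\end{equation}
Then $\mu(B_{e^{-t}}(0))=1+c/t^2$ for large $t$, and the cut-off operators converge if and only if $c\leq1/8$, however small $r_0$ is. We also obtain a necessary and sufficient condition for all signed measures, and an explicit formula for the deficiency indices of~\eqref{eq:op} which holds with no restriction on the atoms.

\smallskip

The results for general measures are stated in Section~\ref{sec:main}, and the explicit forms of the criterion in Section~\ref{sec:explicit}. In Section~\ref{sec:reduction} we reduce the Dirac equation near an atom to an ordinary differential equation. The three remaining sections contain the proofs of the theorems.

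\section{Self-adjoint extensions for an arbitrary charge}\label{sec:main}

\subsection{Notation}
In units where $m=c=\hbar=1$, the free Dirac operator on $L^2(\R^3,\C^4)$ is
$$D_0=-i\alpha\cdot\nabla+\beta,\qquad \alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad \beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},$$
with $\sigma_k$ the Pauli matrices~\cite{Thaller}. The \emph{chiral components} of $\Psi=(\psi_1,\psi_2)$ are the two-spinors $\Psi^\pm=(\psi_1\pm\psi_2)/\sqrt2$. On them $\alpha$ acts as $\pm\sigma$, and $\beta$ exchanges them. We call $H_{\min}$ the operator $D_0-V_\mu$ on $C^\infty_c(\R^3,\C^4)$, and $H_{\max}$ its adjoint. Thus $\cD(H_{\max})$ consists of the $\Psi\in L^2$ for which the distribution $(D_0-V_\mu)\Psi$ is in $L^2$. Hardy's inequality gives
\begin{equation}
\norm{V_\mu\Psi}\leq2|\mu|(\R^3)\norm{\nabla\Psi},
\label{eq:Hardy}
\end{equation}
so that $H_{\max}$ is unchanged if $H_{\min}$ is defined on $H^1$, or on test functions vanishing near finitely many given points.

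A \emph{truncation} of $V_\mu$ is a sequence $(V_n)_{n\geq1}$ of real measurable functions with
$$|V_n|\leq n,\qquad V_n=V_\mu\quad\text{on }\{|V_\mu|\leq n\}.$$
We then set $H_n=D_0-V_n$, which is self-adjoint on $H^1$. Examples are $V_\mu\1(|V_\mu|\leq n)$, used in~\cite{ELS21}, and the \emph{standard truncation} $\max(-n,\min(V_\mu,n))$.

\subsection{The distinguished extension}
For one nucleus of charge $\nu<1$, the distinguished extension was constructed in the 1970s, in particular by W\"ust~\cite{Wust} and Nenciu~\cite{Nenciu76}. Several nuclei were treated in~\cite{Nenciu77,Klaus}. The value $\nu=1$ was reached by Esteban and Loss~\cite{EL}. The norm-resolvent convergence of cut-off operators in this case is proved in~\cite{ELS19}, and finite sums of point charges $\nu_j\leq1$ are covered by~\cite[Sec.~3.3]{ELS21} and~\cite{DES}. These constructions rest on a Hardy-type inequality. The latter is available when the potential is dominated near each nucleus $R$ by $|x-R|^{-1}$ plus a constant, which is not the case for a general $\mu$.

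For general measures with $|\mu(\{R\})|<1$, it is proved in~\cite[Thm.~1]{ELS21} that exactly one self-adjoint extension has its domain in $H^{1/2}$, and that it is the norm-resolvent limit of $D_0-V_\mu\1(|V_\mu|\leq n)$. Recently, Ammari and Qiu~\cite{AQ} proved the conjecture of~\cite{ELS21,ELS21b} on the lowest eigenvalue. Their result concerns positive measures of total mass at most one, so that an atom of weight one only occurs there on its own.

We call $R$ a \emph{critical atom} if $|\mu(\{R\})|=1$. For a spinor $\psi$ we let
$$h_{\psi,R}(r)=\int_{\partial B_r(R)}|\psi|^2 .$$
For elements of $\cD(H_{\max})$ this makes sense for all small $r$, by Lemma~\ref{lem:away} below. We say that a critical atom $R$ is \emph{non-oscillating} if
\begin{equation}
\lim_{r\to0}\frac{h_{\Psi,R}(r/2)}{h_{\Psi,R}(r)}=1\quad\text{for all $\Psi\in\cD(H_{\max})$ which are not $H^1$ near $R$,}
\label{eq:def_nonosc}
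\end{equation}
and \emph{oscillating} otherwise. This only depends on the restriction of $\mu$ to a neighborhood of $R$, since the rest of $\mu$ creates a potential which is bounded near $R$. It is also invariant under $\mu\mapsto-\mu$ (replace $\Psi$ by $\beta\Psi$). The name is justified by Lemma~\ref{lem:osc}: condition~\eqref{eq:def_nonosc} means that two real Sturm-Liouville equations, one for each chirality, are non-oscillatory.

\begin{thm}[Distinguished extension]\label{thm:main}
Let $\mu$ be a finite signed Borel measure on $\R^3$. The following are equivalent:
\begin{itemize}
\item[(a)] $|\mu(\{R\})|\leq1$ for all $R\in\R^3$, and every critical atom is non-oscillating;
\item[(b)] for the standard truncation, $H_n$ converges to a self-adjoint operator in the strong resolvent sense;
\item[(c)] $H_{\min}$ has a self-adjoint extension $H$ such that $H_n\to H$ in the norm-resolvent sense for every truncation.
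\end{itemize}
When they hold, the essential spectrum of $H$ is $(-\infty,-1]\cup[1,\infty)$, and $\cD(H)$ is the set of all $\Psi\in\cD(H_{\max})$ such that
\begin{equation}
\int_0^\eps\frac{dr}{r\,h_{\Psi^+,R}(r)}=\int_0^\eps\frac{dr}{r\,h_{\Psi^-,R}(r)}=+\infty\qquad\text{for all $R\in\R^3$, $\eps>0$.}
\label{eq:domain}
\end{equation}
\end{thm}

We then call $H$ the distinguished extension. A function $\Psi\in H^{1/2}$ has $\int h_{\Psi,R}(r)\,dr/r<\infty$ by Kato's inequality, hence satisfies~\eqref{eq:domain} by the Cauchy-Schwarz inequality. So~\eqref{eq:domain} is a weaker condition, independent of $\mu$, which still singles out one self-adjoint extension.

The proof is given in Section~\ref{sec:proof_main}. It does not use the Birman-Schwinger operator. We work on the cylinder $\R\times\bS^2$ with exponential weights, as in~\cite{LM}, and split off a finite-dimensional system in the spirit of~\cite{KM}. The main point is that the non-radial part of $|x-R|V_\mu$, although unbounded, is summable over the dyadic shells around $R$. At a critical atom it acts at first order as a mere rotation of the spin.

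\subsection{Deficiency indices}
The deficiency indices of $D_0-\nu/|x|$ are known for all $\nu$, by separation of variables~\cite{Hogreve}. They vanish exactly when $|\nu|\leq\sqrt3/2$. For a general measure they only depend on the charges of balls.

\begin{thm}[Deficiency indices]\label{thm:indices}
Let $\mu$ be a finite signed Borel measure on $\R^3$. For $R\in\R^3$, let $k_R$ be the number of integers $k\geq1$ such that
\begin{equation}
\int_0^1\exp\left(2\int_r^1\sqrt{\big(k^2-\mu(B_s(R))^2\big)_+}\;\frac{ds}s\right)dr<\infty.
\label{eq:kR}
\end{equation}
Then both deficiency indices of $H_{\min}$ are equal to $\sum_R2k_R(k_R+1)$. In particular, $H_{\min}$ is essentially self-adjoint if and only if the integral diverges for $k=1$ and all $R$.

Moreover, the elements of $\cD(H_{\max})$ are $H^1$ outside of any neighborhood of the points where $|\mu(\{R\})|\geq\sqrt3/2$. If there is no such point, $D_0-V_\mu$ is self-adjoint on $H^1(\R^3,\C^4)$.
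\end{thm}

The sum is finite since $k_R=0$ when $|\mu(\{R\})|<\sqrt3/2$. The regularity statement is in~\cite[Thm.~1]{ELS21} with $1/2$ in place of $\sqrt3/2$. The value $\sqrt3/2$ is optimal, already for one delta. At this threshold the surrounding charge matters: if $\mu(B_r(R))=\sqrt3/2+c/|\log r|$ for small $r$, then $k_R=0$ if and only if $c\leq1/(2\sqrt3)$. Theorem~\ref{thm:indices} is proved in Section~\ref{sec:proof_indices}.

\section{Explicit criteria}\label{sec:explicit}

\subsection{Positive measures}
When $\mu\geq0$, condition (a) takes the form announced in the introduction.

\begin{thm}[The case $\mu\geq0$]\label{thm:positive}
Let $\mu\geq0$ be a finite Borel measure on $\R^3$. The distinguished extension exists if and only if~\eqref{eq:SL} is non-oscillatory for every $R\in\R^3$. If~\eqref{eq:SL} is oscillatory at a critical atom, then there is no truncation for which the sequence $H_n$ converges in the strong resolvent sense.
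\end{thm}

Equation~\eqref{eq:SL} is always non-oscillatory if $\mu(\{R\})<1$, and never if $\mu(\{R\})>1$. The constant $1/8$ of example~\eqref{eq:example} appeared earlier in the optimal logarithmic corrections to the Hardy-Dirac inequality with radial weights, due to Dolbeault, Esteban, Loss and Vega~\cite{DELV}. Theorem~\ref{thm:positive} requires no symmetry, no pointwise bound on $V_\mu$ and no regularity of $r\mapsto\mu(B_r(R))$.

\subsection{Signed measures}
For signed measures, the charges of balls do not always decide whether an atom oscillates. The next result gives a sharp condition under which the threshold $1/8$ persists.

\begin{thm}[Critical atoms of signed measures]\label{thm:signed}
Let $\mu$ be a finite signed Borel measure with $\mu(\{0\})=1$, and write $B_r=B_r(0)$.
\begin{itemize}
\item[(i)] If $\mu-\delta_0\leq0$ near the origin, then $0$ is non-oscillating.
\item[(ii)] Assume that
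\begin{equation}
|\mu|(B_r\setminus\{0\})=o\big(|\log r|^{-1/2}\big)\qquad\text{as $r\to0$,}
\label{eq:small_o}
\end{equation}
and let $c(r)=(\log r)^2(\mu(B_r)-1)$. Then $0$ is non-oscillating if $\limsup_{r\to0}c(r)<1/8$, and oscillating if $\liminf_{r\to0}c(r)>1/8$.
\item[(iii)] There exists such a measure with $\mu(B_r)=1$ for all $r>0$ and $|\mu|(B_r\setminus\{0\})=O(|\log r|^{-1/2})$, for which $0$ is oscillating.
\end{itemize}
\end{thm}

Part (i) applies to a critical nucleus screened by an arbitrary electronic density. The measure in (iii) gives the same charge as $\delta_0$ to every ball $B_r$. Hence no criterion in terms of $r\mapsto\mu(B_r(R))$ can replace~\eqref{eq:def_nonosc} for all signed measures. Theorems~\ref{thm:positive} and~\ref{thm:signed} are proved in Section~\ref{sec:proof_explicit}.

\section{Reduction near an atom}\label{sec:reduction}

Let $\cS$ be the finite set of points where $|\mu(\{R\})|\geq1/2$. Away from $\cS$ we argue as in~\cite{ELS21}.

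\begin{lemma}[Regularity away from $\cS$]\label{lem:away}
Let $\zeta$ be smooth, constant outside of a ball and zero near $\cS$. Then $\norm{\zeta\Psi}_{H^1}\leq C(\norm{H_{\max}\Psi}+\norm\Psi)$ on $\cD(H_{\max})$. The same holds for $H_n$, with $C$ independent of $n$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that the support of $\zeta$ is at a positive distance from the complement of a set $O$ with $|\mu|(O)<1/2$. On this support $V_\mu-V_{\mu\1_O}$ is bounded. By~\eqref{eq:Hardy}, $D_0-V_{\mu\1_O}$ is self-adjoint on $H^1$, which is thus its maximal domain. Hence $\zeta\Psi\in H^1$. Both estimates follow from $\norm{V_n\zeta\Psi}\leq\norm{V_\mu\zeta\Psi}\leq2|\mu|(O)\norm{\nabla(\zeta\Psi)}+C\norm\Psi$.
\end{proof}

\subsection{Cylindrical variables}
We fix a point of $\cS$, take it as the origin, and let $\nu=\mu(\{0\})$. We also fix a chirality $\pm$ and write
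$$x=r\omega,\qquad r=e^{-t},\qquad \Psi^\pm(x)=r^{-1}f(t,\omega).$$
We denote by $\pscal{\cdot,\cdot}$ and $|\cdot|$ the scalar product and norm of $L^2(\bS^2,\C^2)$ for the uniform probability $d\omega$, so that $h_{\Psi^\pm,0}(r)=4\pi|f(t)|^2$. Let
$$J=\pm i\sigma\cdot\omega,\qquad K=1-i\sigma\cdot(x\wedge\nabla).$$
Then $J^*=-J$, $J^2=-1$ and $JK=-KJ$. The operator $K$ is self-adjoint on $H^1(\bS^2)$, with eigenvalues $\pm k$ of multiplicity $2k$, for $k\geq1$~\cite[Sec.~4.6]{Thaller}. We call $\ker(K^2-k^2)$ the \emph{channel} $k$. We have
$$(\mp i\sigma\cdot\nabla-V)\Psi^\pm=r^{-2}L[rV]f,\qquad L[W]:=J(\partial_t+K)-W,$$
and, for real $W$,
\begin{equation}
\frac{d}{dt}\pscal{f,Jg}=\pscal{f,L[W]g}-\pscal{L[W]f,g}.
\label{eq:Wronskian}
\end{equation}
The antiunitary time reversal $\Theta f=i\sigma_2\overline f$ commutes with $J$, $K$ and $W$. By Lemma~\ref{lem:away} and~\eqref{eq:Wronskian}, Green's formula on $\cD(H_{\max})$ reads
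\begin{equation}
(\Psi,H_{\max}\tilde\Psi)_{L^2}-(H_{\max}\Psi,\tilde\Psi)_{L^2}=4\pi\sum_{R\in\cS}\sum_\pm\lim_{t\to\infty}\pscal{f(t),J\tilde f(t)}.
\label{eq:Green}
\end{equation}

Let $\norm\cdot_0$ and $\norm\cdot_1$ be the $L^2$ and $H^1$ norms on $\R\times\bS^2$, and let $Y_\gamma=e^{\gamma t}L^2$ and $X_\gamma=e^{\gamma t}H^1$, with their natural norms. If $\Psi^\pm$ has compact support, it is in $L^2$ if and only if $f\in Y_{1/2}$, and in $H^1$ if and only if $f\in X_{-1/2}$. Similarly, $r^{-2}L[W]f\in L^2(\R^3)$ means that $L[W]f\in Y_{-1/2}$.

For the constant potential we have $L[\nu]=J(\partial_t+A)$, where
$$A=K+\nu J,\qquad A^2=K^2-\nu^2.$$
Let $\gamma_k=\sqrt{(k^2-\nu^2)_+}$. If $|\gamma|$ is none of the $\gamma_k$, then $|k^2-\nu^2-z^2|\geq c(k^2+|z|^2)$ on the line $\Re z=\gamma$. Since $(A+z)^{-1}=(A-z)(K^2-\nu^2-z^2)^{-1}$, the Fourier transform shows that
\begin{equation}
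L[\nu]:X_\gamma\to Y_\gamma\quad\text{is an isomorphism if $|\gamma|\notin\{\gamma_k,\ k\geq1\}$.}
\label{eq:iso}
\end{equation}
In the same way $L[0]$ is invertible for all $|\gamma|<1$, and its inverses agree on the intersections of the spaces $Y_\gamma$.

Next we write $rV_\mu=\nu+m(t)+U(t,\omega)$ and introduce a function $w$, where
$$m(t)=\int_{y\neq0}\min\Big(1,\frac r{|y|}\Big)d\mu(y),\qquad w(t)=\int_{y\neq0}\min\Big(\frac{|y|}r,\frac r{|y|}\Big)d|\mu|(y).$$
By Newton's theorem $U(t,\cdot)$ has mean zero. The integrand of $w$ is $e^{-|t+\log|y||}$. Hence $w\in L^1(\R)$ and $w(t)\leq e^{|t-s|}w(s)$. Both $m$ and $w$ tend to $0$ at $+\infty$, and almost everywhere
\begin{equation}
|m'|\leq w,\qquad m+m'=M,\qquad\text{where } M(t):=\mu(B_{e^{-t}})-\nu.
\label{eq:mM}
\end{equation}
The function $U$ is the integral of $r|x-y|^{-1}-\min(1,r/|y|)$ against $\mu$ on $\{y\neq0\}$. This kernel is bounded by $Ce^{-|t+\log|y||}$ if $r/|y|\notin[1/2,2]$. Otherwise it is bounded by a constant times the inverse distance from $x$ to $y$ on the cylinder. The inequalities of Minkowski and Hardy thus give
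\begin{equation}
\norm{U(s)}_{L^{4/3}(\bS^2)}\leq Cw(s),\qquad \norm{Uf}_{L^2(I_s)}\leq Cw(s)\norm f_{H^1(I_s)},
\label{eq:U}
\end{equation}
where $I_s=(s,s+1)\times\bS^2$. By dominated convergence, $s\mapsto U(s)$ is continuous in $L^{4/3}$.

For a large $t_0$ we finally define
$$W=rV_\mu\ \text{ for $t>t_0$},\qquad W=\nu\ \text{ for $t\leq t_0$},\qquad L=L[W].$$
By~\eqref{eq:U}, $W(s+\cdot)\to\nu$ in $L^2_{\rm loc}$ as $s\to\infty$, and
\begin{equation}
\norm{(W-\nu)f}_0\leq\eps_0\norm f_1,
\label{eq:small}
\end{equation}
where $\eps_0\to0$ as $t_0\to\infty$. The same bound holds with any weight. We will use the smallness of $\eps_0$ finitely many times, and we fix $t_0$ accordingly. We also require that the closed ball of radius $e^{-t_0}$ contain no other point of $\cS$. We denote by $\chi(t)$ a smooth function supported in $(t_0,\infty)$ and equal to $1$ near $+\infty$.

\subsection{Solutions of moderate growth}
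Let $N$ be the smallest integer $\geq|\nu|$. We use two choices of an exponent $\eta$:
\begin{itemize}
\item the \emph{small} one: $0<\eta<1/4$, and $\eta$ is less than all the non-zero $\gamma_k$;
\item the \emph{large} one: $\max(1/2,\gamma_N)<\eta<\gamma_{N+1}$.
\end{itemize}
In each case, $P$ is the orthogonal projection on the channels with $\gamma_k<\eta$, and $Q=1-P$. They commute with $J$ and $K$. If $L[\nu]f=0$ on a half-line $t\leq s$ and $e^{\eta t}f\in H^1$ there, solving the equation in each channel gives
\begin{equation}
Pf(t)=e^{-(t-s)A}Pf(s)\quad\text{and}\quad e^{-\eta t}Qf\in H^1\qquad\text{on $\{t\leq s\}$.}
\label{eq:left}
\end{equation}
Let $\cN=\{F:\ LF=0,\ e^{-\eta|t|}F\in H^1\}$.

\begin{lemma}[Finite-dimensional reduction]\label{lem:center}
For every $s\in\R$, the map $F\mapsto PF(s)$ is a bijection from $\cN$ to $\Ran P$. Uniformly in $F\in\cN$, we have
\begin{align}
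\norm{e^{-\eta|t-s|}F}_1&\leq C|PF(s)|&&\text{for all $s$},\label{eq:center1}\\
\norm{e^{-\eta|t-s|}(F-e^{-(t-s)A}PF(s))}_1&\leq o(1)|PF(s)|&&\text{as $s\to+\infty$.}\label{eq:center2}
\end{align}
\end{lemma}

\begin{proof}
The operator $L[\nu]:e^{\eta|t|}H^1\to e^{\eta|t|}L^2=Y_\eta+Y_{-\eta}$ is onto by~\eqref{eq:iso}, and its kernel is $\{e^{-tA}a,\ a\in\Ran P\}$. Hence $f\mapsto(L[\nu]f,Pf(s))$ is an isomorphism from $e^{\eta|t-s|}H^1$ to $e^{\eta|t-s|}L^2\times\Ran P$, with bounds independent of $s$. By~\eqref{eq:small} the same is true for $L$. This proves the bijectivity and~\eqref{eq:center1}. With $F_0=e^{-(t-s)A}PF(s)$, the image of $F-F_0$ is $((W-\nu)F_0,0)$. Then~\eqref{eq:center2} follows from~\eqref{eq:U} by dominated convergence.
\end{proof}

If $\nu$ is an integer, the two choices of $\eta$ give the same $P$, hence the same $\cN$. In this case $e^{\tau A}P=O(1+|\tau|)$, and iterating~\eqref{eq:center2} over long steps gives
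\begin{equation}
\log|F(t)|=o(t)\quad\text{as $t\to+\infty$, for $0\neq F\in\cN$.}
\label{eq:subexp}
\end{equation}

By~\eqref{eq:Wronskian}, the skew-Hermitian form $\Omega(F,G)=\pscal{F(t),JG(t)}$ on $\cN$ is independent of $t$. Letting $t\to-\infty$ and using~\eqref{eq:left}, we find $\Omega(F,G)=\pscal{PF(t_0),JPG(t_0)}$. Thus $\Omega$ is non-degenerate. A subspace equal to its own orthogonal for such a form is called \emph{Lagrangian}. Define an operator $S(t)$ on $\Ran P$ by
$$\pscal{QF(t),JQG(t)}=\pscal{PF(t),JS(t)PG(t)},\qquad F,G\in\cN.$$
It commutes with $\Theta$, satisfies $S^*J=JS$, and tends to $0$ at $+\infty$ by~\eqref{eq:center2}. For large $t$ we define $(1+S)^{1/2}$ by its power series and set $Z(t)F=(1+S(t))^{1/2}PF(t)$. Then
\begin{equation}
\Omega(F,G)=\pscal{Z(t)F,JZ(t)G},\qquad \lim_{s\to\infty}Z(s+\tau)Z(s)^{-1}=e^{-\tau A},
\label{eq:Z}
\end{equation}
locally uniformly in $\tau$, and $|Z(t)F|\sim|F(t)|$.

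For a function $F$ on the cylinder, we call $\Psi_F$ the four-spinor whose component of the chosen chirality is $r^{-1}\chi F$, the other one being zero.

\begin{lemma}[Structure of the maximal domain]\label{lem:decomp}
Take the large $\eta$. Let $\delta=1/2$ if $\gamma_N\neq1/2$ and $\delta=1/4$ otherwise. For $\Psi\in\cD(H_{\max})$ we have
\begin{equation}
\chi f=F+f_0,\qquad F\in\cN,\quad f_0\in X_{-\delta},\quad \chi F\in Y_{1/2}.
\label{eq:decomp}
\end{equation}
Conversely, if $F\in\cN$ and $\chi F\in Y_{1/2}$, then $\Psi_F\in\cD(H_{\max})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:iso} and~\eqref{eq:small}, $L:X_{-\delta}\to Y_{-\delta}$ is invertible. We know that $\chi f\in H^1_{\rm loc}\cap Y_{1/2}$ and $L(\chi f)\in Y_{-1/2}$. Applying the bound on $L^{-1}$ to $\chi f$ multiplied by translates of a fixed bump function, we bound the $H^1(I_s)$ norm of $\chi f$ by the $L^2$ norms of $\chi f$ and $L(\chi f)$ on $I_{s-1}\cup I_s\cup I_{s+1}$. Hence $\chi f\in X_{1/2}$. It remains to let $f_0\in X_{-\delta}$ solve $Lf_0=L(\chi f)$ and to put $F=\chi f-f_0$. The converse follows from $L(\chi F)=J\chi'F$.
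\end{proof}

For $F\in\cN$ and $t>t_0$, the function $a=PF$ solves
\begin{equation}
a'=-\big(K+(\nu+m)J\big)a-JP(UF).
\label{eq:ODE}
\end{equation}
By Lemma~\ref{lem:center}, $F(t)$ is a linear function of $a(t)$, so this is a linear differential equation for $a$. The trace inequality $\norm{F(s)}_{L^4(\bS^2)}\leq C\norm F_{H^1(I_s)}$, together with~\eqref{eq:U} and~\eqref{eq:center1}, shows that its last term is bounded by $Cw|a|$.

\subsection{The critical case}
We now take $\nu=1$. The case $\nu=-1$ reduces to this one by changing $(J,W)$ into $(-J,-W)$. The space $\Ran P$ consists of the functions $\xi+J\xi'$ with constant $\xi,\xi'\in\C^2$. The unitary matrices $e_\pm=(1\pm J)/\sqrt2$ satisfy $e_+^*=e_-$, $e_\pm^2=\pm J$, $Je_\pm=\mp e_\mp$ and $Ke_\pm=e_\mp K$. We identify $\Ran P$ unitarily with $\C^2\times\C^2$ by writing $a=e_+u-e_-v$. In these coordinates
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad A=\begin{pmatrix}0&-2\\0&0\end{pmatrix},\qquad JPUP=\begin{pmatrix}\mathfrak d&0\\0&\mathfrak d\end{pmatrix},$$
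where $\mathfrak d(t)=\int UJ\,d\omega$. The last formula uses that $U$ has mean zero.

\begin{lemma}[A real system]\label{lem:system}
For large $t$ there are continuous real functions
\begin{equation}
p=2+m+O(w^2),\qquad q=m+O(w^2),\qquad \rho=O(w^2)
\label{eq:coeff}
\end{equation}
and a unitary $2\times2$ matrix $g(t)$ with the following property. If $y=(u,v)$ is a non-zero real solution of
\begin{equation}
u'=\rho u+pv,\qquad v'=-qu-\rho v,
\label{eq:system}
\end{equation}
and $\xi\in\C^2$, there is an element $F=\xi\otimes y$ of $\cN$ such that $Z(t)F=(u\,g\xi,v\,g\xi)$. The $\Theta$-invariant Lagrangian subspaces of $\cN$ are the spaces $\C^2\otimes y$.
\end{lemma}

\begin{proof}
Let $F\in\cN$, $a=PF$ and $b=QF$. Then $L[1]b=Q(W-1)b+\1(t>t_0)QUa$. We apply the isomorphism from the proof of Lemma~\ref{lem:center} with the exponent $3/2<\gamma_2$, and absorb the first term by~\eqref{eq:small}. Using then~\eqref{eq:U}, and~\eqref{eq:center1} with the small $\eta$, we get
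$$\norm{e^{-\frac32|t-s|}b}_1\leq Cw(s)\norm{e^{-\frac12|t-s|}a}_1\leq Cw(s)|a(s)|.$$
Hence $S=O(w^2)$, and~\eqref{eq:ODE} becomes $a'=(B_0+E)a$ with
$$B_0=\begin{pmatrix}-\mathfrak d&2+m\\-m&-\mathfrak d\end{pmatrix},\qquad Ea=-JP(Ub),\qquad E=O(w^2).$$
The matrix $JB_0$ is Hermitian. Differentiating the constant $\pscal{a,J(1+S)\tilde a}$ for two solutions therefore gives $S'=O(w^2)$. It follows that $Z'=BZ$, where
\begin{equation}
B=B_0+E+\tfrac12S'+\tfrac12[S,B_0]+O(w^4)=B_0+O(w^2).
\label{eq:B}
\end{equation}

By~\eqref{eq:Z}, $JB$ is Hermitian. This means that the blocks $B_{12}$ and $B_{21}$ are Hermitian and that $B_{22}=-B_{11}^*$. In addition, all the blocks commute with $\Theta$. A $2\times2$ matrix commuting with $\Theta$ is a quaternion, that is, of the form $x_0+ix\cdot\sigma$ with $(x_0,x)\in\R^4$. Thus $B_{12}=p$ and $B_{21}=-q$ are real scalars, and $B_{11}=\rho+\mathfrak a$, $B_{22}=-\rho+\mathfrak a$ with $\rho$ real and $\mathfrak a$ a skew-Hermitian quaternion. We take for $g$ a solution of $g'=\mathfrak ag$ in $SU(2)$.

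Finally, a $\Theta$-invariant plane of $\C^2\times\C^2$ has the form $\{(\mathfrak q_1\xi,\mathfrak q_2\xi),\ \xi\in\C^2\}$ with two quaternions $\mathfrak q_1,\mathfrak q_2$. It is Lagrangian exactly when $\mathfrak q_1^*\mathfrak q_2$ is Hermitian, that is, when $\mathfrak q_1$ and $\mathfrak q_2$ are proportional over $\R$.
\end{proof}

The system~\eqref{eq:system} is a Sturm-Liouville equation for $ue^{-\int\rho}$. We call it non-oscillatory if $u$ has no zero near $+\infty$, for one and hence for every non-zero real solution. We recall two classical facts~\cite[Chap.~XI, \S6]{Hartman}. First, non-oscillation is equivalent to the existence of $t_1$ such that
\begin{equation}
\int q\varphi^2\leq\int\frac{(\varphi'-\rho\varphi)^2}p
\label{eq:form}
\end{equation}
for all real Lipschitz functions $\varphi$ with compact support in $(t_1,\infty)$. Second, in this case there is a basis $y_j=(u_j,v_j)$, $j=1,2$, of real solutions with
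\begin{equation}
\frac{u_1}{u_2}\to0,\qquad \int^\infty\frac{dt}{u_1^2}=\infty,\qquad \int^\infty\frac{dt}{u_2^2}<\infty.
\label{eq:principal}
\end{equation}
We then set $\cN_1=\C^2\otimes y_1$. In our situation we also have
\begin{equation}
v_j/u_j\to0.
\label{eq:slow}
\end{equation}
Indeed, the coefficients converge to those of the system $u'=2v$, $v'=0$. If $|v_j|\geq c|u_j|$ at a large time, then $u_j$ must have a zero within distance $1/c$.

\begin{lemma}[Meaning of non-oscillation]\label{lem:osc}
A critical atom is non-oscillating if and only if~\eqref{eq:system} is non-oscillatory for both chiralities. In this case, for $\Psi\in\cD(H_{\max})$ we have $\int^\infty|f(t)|^{-2}dt=\infty$ if and only if $F\in\cN_1$ in~\eqref{eq:decomp}.
\end{lemma}

\begin{proof}
Here $\delta=1/2$. If $F=0$, then $\Psi^\pm$ is $H^1$ near the origin and $|f|=O(e^{-t/2})$. If $F\neq0$, then by~\eqref{eq:subexp} it is not $H^1$, and $|f(t)|\sim|Z(t)F|=e^{o(t)}$. Suppose that the system is non-oscillatory and write $F=\xi_1\otimes y_1+\xi_2\otimes y_2\neq0$. By~\eqref{eq:principal} and~\eqref{eq:slow}, $|f|\sim|\xi_2||u_2|$ if $\xi_2\neq0$, and $|f|\sim|\xi_1||u_1|$ otherwise. This gives the last statement. Since $u_j'/u_j\to0$, it also gives~\eqref{eq:def_nonosc} when both systems are non-oscillatory.

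If one system is oscillatory, take $\Psi=\Psi_F$ with $F=\xi\otimes y\neq0$. By~\eqref{eq:Z}, the quotient in~\eqref{eq:def_nonosc} tends to $1+4(\log2)^2$ along the zeros of $u$.
\end{proof}

\section{Proof of Theorem~\ref{thm:indices}}\label{sec:proof_indices}

Acting on both components, $\Theta$ is an antiunitary map commuting with $H_{\min}$. Hence the two deficiency indices are equal. Their sum is the rank of the form~\eqref{eq:Green}. Since $\cD(H_{\max})$ is stable under smooth localization and under the chiral projections, this rank is the sum of the ranks of the forms $\mathfrak b(f,\tilde f)=\lim\pscal{f(t),J\tilde f(t)}$. We have to show that each of them has rank $2k_R(k_R+1)$. We take $R=0$ and the large $\eta$, for which $\dim\cN=2N(N+1)$. Note that~\eqref{eq:kR} holds for $k\leq|\nu|$ and fails for $k>N$.

If $\nu$ is an integer, then $k_R=N$. By~\eqref{eq:subexp} and Lemma~\ref{lem:decomp}, every $F\in\cN$ occurs and $\mathfrak b(f,\tilde f)=\Omega(F,\tilde F)$. The rank is $\dim\cN$, as claimed.

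If $\nu$ is not an integer, we use Levinson's theorem~\cite[Thm.~1.3.1]{Eastham}. It states that a system $x'=({\rm diag}(\lambda_j(t))+\mathcal R(t))x$, where $\mathcal R\in L^1$ and each $\Re(\lambda_i-\lambda_j)$ is identically zero or bounded away from zero, has a fundamental matrix $(1+o(1))\,{\rm diag}(\exp\int^t\lambda_j)$. In the channel $k$, the matrix $K+(\nu+m)J$ is a direct sum of identical $2\times2$ blocks. For large $t$ these have the simple eigenvalues $\pm(k^2-(\nu+m)^2)^{1/2}$, which are imaginary for $k<N$ and real for $k=N$. They are diagonalized by a matrix depending smoothly on $m$. Since $|m'|\leq w\in L^1$, the theorem applies to~\eqref{eq:ODE}. Using~\eqref{eq:mM} we obtain $\cN=\cN^-\oplus\cN^0\oplus\cN^+$, with dimensions $2N$, $2N(N-1)$ and $2N$. The elements of $\cN^0$ are bounded at $+\infty$, and the non-zero elements of $\cN^\pm$ have a norm comparable to
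\begin{equation}
\exp\left(\pm\int^t\sqrt{N^2-\mu(B_{e^{-s}})^2}\,ds\right).
\label{eq:Levinson}
\end{equation}
Let $\cN^b=\cN^-\oplus\cN^0$. Its $\Omega$-orthogonal contains $\cN^-$, hence equals $\cN^-$ by a count of dimensions.

Suppose that~\eqref{eq:kR} fails for $k=N$, so that $k_R=N-1$. Then $\chi F\in Y_{1/2}$ exactly when $F\in\cN^b$. Thus $\mathfrak b(f,\tilde f)=\Omega(F,\tilde F)$ and the rank is $\dim\cN^b-\dim\cN^-=2N(N-1)$.

Suppose that~\eqref{eq:kR} holds for $k=N$. Then $\Psi_F\in\cD(H_{\max})$ for all $F\in\cN$, and the rank is at least $\dim\cN$. Let $f$ satisfy $\mathfrak b(f,G)=0$ for all $G\in\cN$. Taking $G\in\cN^b$ gives $F\in\cN^-$, so that $f(t)\to0$. But then $\mathfrak b(f,\tilde f)=\mathfrak b(f,\tilde F)+\mathfrak b(f,\tilde f_0)=0$ for all $\tilde f$. Hence the rank equals $\dim\cN$.

Finally, if $|\nu|<\sqrt3/2$, then $N=1$, $\gamma_1>1/2$ and $\delta=1/2$. In~\eqref{eq:decomp} we have $F\in\cN^-$, and $\chi F\in X_{-1/2}$ by~\eqref{eq:Levinson} and~\eqref{eq:center1}. So $\Psi$ is $H^1$ near the origin. With Lemma~\ref{lem:away}, this ends the proof.\qed

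\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof_main}

Clearly (c) implies (b). In Steps 1--4 we fix a point of $\cS$ and a chirality, and we use the small $\eta$. Then $P$ projects on the channels $k\leq|\nu|$, and we call $2d$ its rank. \emph{We assume in these steps that $|\nu|\leq1$ or that the truncation is the standard one.} For the latter, $n$ may be any large real number.

Let $W_n=rV_n$ for $t>t_0$ and $W_n=\nu$ for $t\leq t_0$. Let $L_n=L[W_n]$ and $T=T_n=\log(n/|\nu|)$. We have $W_n=W$ wherever $|W|\leq|\nu|e^{T-t}$. Therefore
\begin{equation}
\begin{gathered}
|W_n|\leq\min\big(|W|,|\nu|e^{T-t}\big),\qquad |W_n-W|\leq4e^{t-T}W^2,\\
|W_n-\nu|\leq3|W-\nu|\quad\text{for $t\leq T-1$.}
\end{gathered}
\label{eq:Wn}
\end{equation}
Up to subsequences, $W_n(T+\cdot)$ converges weakly-$\ast$ in $L^\infty_{\rm loc}$ to a real function $W_\infty$ with
$$W_\infty=\nu\ \text{ for $t<0$},\qquad |W_\infty|\leq|\nu|e^{-t}\ \text{ for $t>0$}.$$
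The convergence is strong in $L^2$ on bounded subsets of $\{t\leq0\}$. For the standard truncation, $W_\infty=\nu\min(1,e^{-t})$. If $f_n(T+\cdot)\rightharpoonup f$ in $H^1_{\rm loc}$, then $(L_nf_n)(T+\cdot)\to L[W_\infty]f$ as distributions, by Rellich's theorem.

\subsubsection*{Step 1. The limiting equation}
We claim that a solution $f\in X_\eta\cup X_{-\eta}$ of $L[W_\infty]f=0$ vanishes in each of the two cases
\begin{equation}
Pf(0)=0,\qquad\text{or}\qquad |\nu|=1\ \text{ and }\ APf(0)=0.
\label{eq:Liouville}
\end{equation}
By~\eqref{eq:left}, the first case always occurs when $f\in X_\eta$.

If $\zeta$ is a smooth cut-off to a right half-line, then $L[0](\zeta f)\in Y_\eta\cap Y_{-\eta}$ by the decay of $W_\infty$. Hence $\zeta f\in X_{-\eta}$, and $|f(t)|\to0$ at $+\infty$. By~\eqref{eq:left} and~\eqref{eq:Liouville}, $|f(t)|$ is bounded at $-\infty$. The equation $f'+Kf=-JW_\infty f$ gives $(|f|^2)'=-2\pscal{f,Kf}$, and then
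$$\tfrac12(|f|^2)''=|f'|^2+|Kf|^2-|W_\infty f|^2 .$$
This is the computation behind the Hardy-Dirac inequality, compare~\cite{DELV}. If $|\nu|\leq1$, the right side is non-negative. Being convex and bounded on $\R$, $|f|^2$ is constant, hence zero. For the standard truncation the channels decouple. Then $Pf$ solves an ordinary differential equation and vanishes at $0$, while the convexity argument applies to $Qf$ because $|K|\geq|\nu|$ on $\Ran Q$.

\subsubsection*{Step 2. Uniform estimates}
There are constants $C,\ell$ such that, for $\gamma=\pm\eta$, all large $n$ and $f\in X_\gamma$,
\begin{equation}
\norm{e^{-\gamma(t-T)}f}_1\leq C\norm{e^{-\gamma(t-T)}L_nf}_0+C\norm{\1(|t-T|\leq\ell)f}_0.
\label{eq:semi}
\end{equation}
To see this, write $f=\zeta f+(1-\zeta)f$, where $\zeta$ is a fixed smooth function of $t-T$, equal to $1$ for $t\leq T-2$ and to $0$ for $t\geq T-1$. On the support of $\zeta$, $L_n$ is a small perturbation of $L[\nu]$ by~\eqref{eq:Wn} and~\eqref{eq:small}, and we apply~\eqref{eq:iso}. For $(1-\zeta)f$ we invert $L[0]$, using that $W_n$ is bounded for $t\geq T-2$ and that $|W_n|\leq|\nu|e^{-\ell}$ for $t\geq T+\ell$.

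We deduce that, for large $n$,
\begin{equation}
\norm f_{X_\gamma}\leq C\norm{L_nf}_{Y_\gamma}\quad\text{for $\gamma=\eta$, and also for $\gamma=-\eta$ if $|\nu|<1$.}
\label{eq:unif}
\end{equation}
Otherwise there would be a sequence with $\norm{e^{-\gamma(t-T)}f_n}_1=1$ and $\norm{e^{-\gamma(t-T)}L_nf_n}_0\to0$. By~\eqref{eq:semi}, a weak limit of $f_n(T+\cdot)$ would be a non-zero solution in $X_\gamma$ of a limiting equation. This contradicts Step 1 (note that $P=0$ if $|\nu|<1$).

\subsubsection*{Step 3. The boundary condition created by the truncation}
Let $|\nu|\geq1$ and let $\cK_n$ be the kernel of $L_n:X_{-\eta}\to Y_{-\eta}$. By~\eqref{eq:semi} this operator has a closed range and a finite-dimensional kernel. An element of $Y_\eta$ annihilating its range solves $L_nf=0$. It lies in $X_\eta$ by ellipticity, since $W_n$ is bounded, and it vanishes by~\eqref{eq:unif}. So $L_n$ is onto, and $\dim\cK_n$ is its index. The index does not change if we replace $W_n$ by $\nu\min(1,e^{-t})$, since the difference is bounded and tends to zero at both ends. For this potential, Step 1 shows that the cokernel is trivial and that the kernel consists of functions with values in $\Ran P$. Among such solutions, those which decay at $+\infty$ form a space of dimension $d$, because $K$ has $d$ positive eigenvalues on $\Ran P$. They grow at most linearly at $-\infty$. Thus $\dim\cK_n=d$.

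For $\phi\in\cK_n$, let $F_\phi\in\cN$ be defined by $PF_\phi(t_0)=P\phi(t_0)$, and let $\Lambda_n=\{F_\phi,\ \phi\in\cK_n\}$. Let $\zeta$ be smooth, equal to $1$ for $t\leq t_0-1$ and to $0$ for $t\geq t_0$. By~\eqref{eq:left}, $\phi-\zeta P\phi$ belongs to $X_\eta$, and its image by $L_n$ is $-J\zeta'P\phi$. Hence~\eqref{eq:unif} gives
\begin{equation}
\norm{\phi-\zeta P\phi}_{X_\eta}\leq C|P\phi(t_0)|.
\label{eq:phi}
\end{equation}
In particular $\dim\Lambda_n=d$. For $\phi,\tilde\phi\in\cK_n$, the constant $\pscal{\phi,J\tilde\phi}$ tends to $0$ at $+\infty$ and to $\Omega(F_\phi,F_{\tilde\phi})$ at $-\infty$. Therefore $\Lambda_n$ is a $\Theta$-invariant Lagrangian subspace of $\cN$. For the standard truncation, the surjective operator $L_n$ is norm-continuous in the real parameter $n$, so that $\Lambda_n$ is continuous too.

Suppose that $\phi_n\in\cK_n$ and $F_{\phi_n}\to F$ along some sequence. By~\eqref{eq:phi}, $\phi_n$ is bounded in $e^{\eta|t|}H^1$. Since $W_n\to W$ in $L^2_{\rm loc}$, its weak limit points are in $\cN$, and they equal $F$ by Lemma~\ref{lem:center}. As $\eta<1/2$, we have $\chi\phi_n\to\chi F$ strongly in $Y_{1/2}$, and $L_n(\chi\phi_n)=J\chi'\phi_n\to J\chi'F$ in $Y_{-1/2}$. This proves that
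\begin{equation}
\Psi_{\phi_n}\in\cD(H_n),\qquad \Psi_{\phi_n}\to\Psi_F,\qquad H_n\Psi_{\phi_n}\to H_{\max}\Psi_F\quad\text{in $L^2$.}
\label{eq:graph}
\end{equation}

As a consequence, \emph{if $H_n$ converges to a self-adjoint operator $H$ in the strong resolvent sense, then $\Lambda_n$ converges.} Indeed, let $\Lambda$ and $\Lambda'$ be two limit points. By~\eqref{eq:graph}, $\Psi_F\in\cD(H)$ and $H\Psi_F=H_{\max}\Psi_F$ for all $F\in\Lambda\cup\Lambda'$. Then~\eqref{eq:Green} gives $\Omega(\Lambda,\Lambda')=0$, that is, $\Lambda=\Lambda'$.

\subsubsection*{Step 4. The space $\Lambda_n$ at the scale of the truncation}
Let $\phi_n\in\cK_n$ with $\norm{e^{\eta(t-T)}\phi_n}_1=1$, and $F_n=F_{\phi_n}$. By~\eqref{eq:semi}, $\phi_n(T+\cdot)$ converges weakly along a subsequence to a non-zero solution $\phi\in X_{-\eta}$ of a limiting equation. We claim that
\begin{equation}
Z(T)F_n\to P\phi(0).
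\label{eq:match}
\end{equation}
For $a\in\Ran P$, let $G_n=Z(T)^{-1}a\in\cN$. Integrating~\eqref{eq:Wronskian} and using~\eqref{eq:left} and~\eqref{eq:Z}, we find
$$\pscal{G_n(T),J\phi_n(T)}-\pscal{a,JZ(T)F_n}=\int_{-\infty}^T\pscal{G_n,(W_n-W)\phi_n}\,dt.$$
For $j\geq1$, the norms of $G_n$ and $\phi_n$ in $H^1(I_{T-j})$ are $O(e^{\eta j})$. By the bound on $|W_n-W|$ in~\eqref{eq:Wn} and by~\eqref{eq:U}, the integral over $I_{T-j}$ is $O(e^{-(1-2\eta)j})$, uniformly in $n$. For fixed $j$ it tends to zero, because $H^1\subset L^4$ and $\norm{W_n-W}_{L^2(I_{T-j})}\to0$. So the right side tends to zero. Since $G_n(T)\to a$ strongly and $\phi_n(T)\rightharpoonup\phi(0)$ weakly, we obtain~\eqref{eq:match}.

By Step 1 the limit in~\eqref{eq:match} is not zero, and for $|\nu|=1$ it is not in $\ker A$. This has two consequences. First, at a critical atom and for any truncation, there is $c>0$ such that for large $n$
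\begin{equation}
|v|\geq c\,|(u,v)|\qquad\text{for all }(u,v)\in Z(T)\Lambda_n.
\label{eq:cone}
\end{equation}
Second, for the standard truncation and any $|\nu|\geq1$,
\begin{equation}
Z(T)\Lambda_n\longrightarrow\{P\phi(0):\ \phi\in X_{-\eta},\ L[W_\infty]\phi=0\},
\label{eq:limit_plane}
\end{equation}
since the space on the right has dimension $d$ and does not depend on the subsequence.

\subsubsection*{Step 5. Proof that {\rm (a)} implies {\rm (c)}}
At a non-oscillating critical atom we have $\Lambda_n\to\cN_1$. Indeed, let $\xi_{1,n}\otimes y_1+\xi_{2,n}\otimes y_2\in\Lambda_n$ converge along a subsequence. If $\lim\xi_{2,n}\neq0$, then by~\eqref{eq:principal} and~\eqref{eq:slow} its image $(u,v)$ by $Z(T)$ satisfies $|v|/|u|\to0$. This contradicts~\eqref{eq:cone}.

Let $H$ be the restriction of $H_{\max}$ to the set defined by~\eqref{eq:domain}. In the variable $t$ the condition reads $\int^\infty|f|^{-2}dt=\infty$. It is automatic at points outside of $\cS$, near which $\Psi$ is $H^1$. At a point of $\cS$ with $|\nu|<1$, the function $|f|$ either decays or grows exponentially, by~\eqref{eq:decomp} and~\eqref{eq:Levinson}. There the condition means that $f(t)\to0$. At a critical atom it means that $F\in\cN_1$, by Lemma~\ref{lem:osc}. Hence $\cD(H)$ is a vector space, and $H$ is a symmetric extension of $H_{\min}$ by~\eqref{eq:Green}.

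Let $z=\pm i$. By Lemma~\ref{lem:away} and~\eqref{eq:unif} applied to $\chi f$ with $\gamma=\eta<1/2$, the set
\begin{equation}
\big\{(H_n-z)^{-1}\Phi:\ \norm\Phi\leq1,\ n\text{ large}\big\}
\label{eq:compact}
\end{equation}
is relatively compact in $L^2_{\rm loc}(\R^3)$. Let $\Phi_n\rightharpoonup\Phi$ weakly, and let $\Psi$ be a weak limit point of $\Psi_n=(H_n-z)^{-1}\Phi_n$. Testing against $C^\infty_c$ gives $\Psi\in\cD(H_{\max})$ and $(H_{\max}-z)\Psi=\Phi$. At a point of $\cS$ with $|\nu|<1$, the bound~\eqref{eq:unif} with $\gamma=-\eta$ shows that $f(t)\to0$. At a critical atom, every $G\in\cN_1$ is a limit of elements $F_{\phi_n}$ of $\Lambda_n$. Passing to the limit in $(\Psi_{\phi_n},H_n\Psi_n)=(H_n\Psi_{\phi_n},\Psi_n)$ by~\eqref{eq:graph}, and using~\eqref{eq:Green}, we get $\Omega(G,F)=0$. Thus $F\in\cN_1$, and $\Psi\in\cD(H)$.

This shows that $H\pm i$ are onto, so that $H$ is self-adjoint, and that $\Psi_n\to(H-z)^{-1}\Phi$ in $L^2_{\rm loc}$. In particular $(H-z)^{-1}$ maps the unit ball into the closure of~\eqref{eq:compact}. Hence $\tilde\Psi_n=(H-z)^{-1}\Phi_n$ has the same limit in $L^2_{\rm loc}$, and $\Delta_n=\Psi_n-\tilde\Psi_n\to0$ in $L^2_{\rm loc}$. Take a real function $\zeta$ as in Lemma~\ref{lem:away}, equal to $1$ near infinity. We have
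$$(H_n-z)\zeta\Delta_n=-i(\alpha\cdot\nabla\zeta)\Delta_n+(V_n-V_\mu)\zeta\tilde\Psi_n.$$
We take the imaginary part of the scalar product with $\zeta\Delta_n$ and use $|V_n-V_\mu|\leq2V_\mu^2/n$. This gives
$$\norm{\zeta\Delta_n}^2\leq o(1)+\frac2n\norm{V_\mu\zeta\Delta_n}\,\norm{V_\mu\zeta\tilde\Psi_n}\longrightarrow0,$$
by~\eqref{eq:Hardy} and Lemma~\ref{lem:away}. Thus $\Delta_n\to0$ in $L^2$. The argument applies to any weakly convergent $\Phi_n$ along any subsequence, so the resolvents converge in norm.

Finally, $V_\mu$ is in weak $L^3$, so that $V_n\in L^4$ and $V_n(D_0-i)^{-1}$ is compact. Hence $(H-i)^{-1}-(D_0-i)^{-1}$ is compact, as a norm limit of compact operators, and $H$ has the essential spectrum of $D_0$.

\subsubsection*{Step 6. Proof that {\rm (b)} implies {\rm (a)}}
We use a winding number of Maslov type. For the standard truncation $|V_n-V_{\lfloor n\rfloor}|\leq\1(|V_\mu|>\lfloor n\rfloor)$, which tends to $0$ strongly. So the convergence in (b) also holds for real $n\to\infty$. Fix an atom with $|\nu|\geq1$ and a chirality. By Step 3, $\Lambda_n$ has a limit $\Lambda$.

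The eigenspaces $E_\pm=\ker(J\mp i)$ in $\Ran P$ are exchanged by $K$ and have dimension $d$. The Lagrangian subspaces $\Gamma$ of $\Ran P$ for the form $\pscal{\cdot,J\cdot}$ are the graphs of the unitary maps $\cU(\Gamma):E_+\to E_-$. Let $\Lambda_*\subset\cN$ be a Lagrangian subspace with $\Lambda_*\cap\Lambda=\{0\}$. For large $n$ we have $\Lambda_*\cap\Lambda_n=\{0\}$. Hence the unitary matrix
$$\cU\big(Z(T)\Lambda_n\big)^{-1}\,\cU\big(Z(T)\Lambda_*\big),$$
which is continuous in $T$, never has the eigenvalue $1$. A continuous argument of its determinant then stays in an interval of length $2\pi d$. By~\eqref{eq:limit_plane} we conclude that the continuous function
$$\vartheta(T)=\arg\det\cU\big(Z(T)\Lambda_*\big)$$
is bounded as $T\to\infty$, the determinant being taken in fixed bases.

If $|\nu|=1$, Lemma~\ref{lem:system} gives $\Lambda=\C^2\otimes y$. We choose $\Lambda_*=\C^2\otimes y_*$ with $y_*=(u_*,v_*)$ independent of $y$. Here $E_\pm=\{(\xi,\mp i\xi)\}$, and $\vartheta=-4\arg(u_*+iv_*)$ up to a constant. Since $p>0$, the vector $y_*$ crosses the axis $u=0$ always in the same angular direction. So the boundedness of $\vartheta$ means that~\eqref{eq:system} is non-oscillatory. By Lemma~\ref{lem:osc}, the atom is non-oscillating.

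Suppose now that $|\nu|>1$. Let $\Gamma$ be a limit point of $Z(s)\Lambda_*$ as $s\to\infty$. By~\eqref{eq:Z} and the boundedness of $\vartheta$, the function $\arg\det\cU(e^{-\tau A}\Gamma)$ is bounded for $\tau\geq0$. In the channel $k\leq|\nu|$, let $\varkappa_k=\sqrt{\nu^2-k^2}$ and $s_k=\sin(\varkappa_k\tau)/\varkappa_k$, with $s_k=\tau$ if $\varkappa_k=0$. There $e^{-\tau A}=\cos(\varkappa_k\tau)-s_k(K+\nu J)$. Its diagonal blocks on $E_+$ and $E_-$ are $z_k=\cos(\varkappa_k\tau)-i\nu s_k$ and $\overline{z_k}$, and $|z_k|^2=1+k^2s_k^2$. With $\mathsf z=\bigoplus z_k$ we thus have
$$e^{-\tau A}=\begin{pmatrix}\mathsf z&0\\0&\overline{\mathsf z}\end{pmatrix}\begin{pmatrix}1&C_1\\C_2&1\end{pmatrix},\qquad\norm{C_1},\norm{C_2}<1,$$
and $\cU(e^{-\tau A}\Gamma)=\overline{\mathsf z}\,(\cU(\Gamma)+C_2)(1+C_1\cU(\Gamma))^{-1}\mathsf z^{-1}$. The determinants of the two middle factors have a bounded argument. Therefore
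$$\arg\det\cU(e^{-\tau A}\Gamma)=4\,{\rm sgn}(\nu)\,\tau\sum_{k\leq|\nu|}k\varkappa_k+O(1).$$
This is unbounded since $\varkappa_1>0$, a contradiction.\qed

\section{Proof of Theorems~\ref{thm:positive} and~\ref{thm:signed}}\label{sec:proof_explicit}

By Theorem~\ref{thm:main} and Lemma~\ref{lem:osc}, we have to study the system~\eqref{eq:system} at an atom of weight $\nu=1$, placed at the origin. We will use the following elementary fact.

\begin{lemma}[Stability of non-oscillation]\label{lem:stability}
Consider two real systems of the form $u'=\rho_1u+pv$, $v'=-qu+\rho_2v$, each with $p\to2$, $q\geq0$ and $t\rho_1,t\rho_2\in L^1$ near $+\infty$. If their coefficients satisfy $\int^\infty(|p-\tilde p|+t^2|q-\tilde q|)\,dt<\infty$, then either both are non-oscillatory or none is.
\end{lemma}

\begin{proof}
Assume that the first one is non-oscillatory, and take a solution with $u>0$ for large $t$. Then $ve^{-\int\rho_2}$ is non-increasing. It cannot become negative, since $ue^{-\int\rho_1}$ would tend to $-\infty$. Hence a fundamental matrix $Y$ has a first row $(u_1,u_2)=O(t)$ and a bounded second row, and $\det Y$ has a non-zero limit. As $u_1/u_2$ is eventually monotone, we may order the columns so that it is bounded. Write the solutions of the second system as $Yx$. Then $x'=\mathcal Rx$, where $\mathcal R\in L^1$ by our assumptions. There is thus a solution with $x\to(0,1)$. Its first component is $u_2(1+o(1))$ and has no large zero.
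\end{proof}

\subsubsection*{Step 1. The criterion for $\mu\geq0$}
In this case $0\leq w\leq m$, and $m$ and $M$ are non-increasing. Equation~\eqref{eq:SL} is the system
\begin{equation}
u'=2v,\qquad v'=-Mu.
\label{eq:sysM}
\end{equation}
Suppose that~\eqref{eq:system} is non-oscillatory. For large $t$ we have $p\geq1$ and $q-2\rho^2\geq m/2$, so that~\eqref{eq:form} gives $\int m\varphi^2\leq4\int\varphi'^2$. Taking a tent function on $[t/2,t]$ yields $m(t)=O(t^{-2})$. If~\eqref{eq:sysM} is non-oscillatory, we get $M=O(t^{-2})$ in the same way. Then again $m=O(t^{-2})$, because~\eqref{eq:mM} implies
\begin{equation}
m(t)=\int_0^\infty e^{-s}M(t-s)\,ds.
\label{eq:conv}
\end{equation}
We may therefore assume that $m=O(t^{-2})$. Integrating by parts, we also have $\int^\infty t|m'|<\infty$.

By~\eqref{eq:coeff} and Lemma~\ref{lem:stability}, we can replace~\eqref{eq:system} by $u'=2v$, $v'=-mu$. In the variables $\tilde u=u+2v$ and $\tilde v=v-mu$, this system becomes
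$$\tilde u'=2\tilde v,\qquad \tilde v'=-\Big(M-\frac{2mm'}{1+2m}\Big)\tilde u+\frac{2m'}{1+2m}\,\tilde v.$$
The change of variables converges to an invertible matrix. So it preserves the boundedness of the polar angle, that is, non-oscillation. Since $m'\leq0$ and $\int^\infty t^2m|m'|<\infty$, a second application of Lemma~\ref{lem:stability} leads to~\eqref{eq:sysM}. This proves the first statement of Theorem~\ref{thm:positive}.

\subsubsection*{Step 2. No truncation converges at an oscillating atom if $\mu\geq0$}
Here $m>0$. For a real solution of~\eqref{eq:system}, let $\mathcal E=mu^2+(2+m)v^2$. From~\eqref{eq:coeff}, $m'\leq0$ and $w\leq m$ we get
$$\mathcal E'\leq Cw^2\big(mu^2+|uv|+v^2\big)\leq Cw\,\mathcal E.$$
Since $w\in L^1$, the component $v$ of every solution is bounded.

Assume that $H_n$ converges in the strong resolvent sense for some truncation. By Step 3 of Section~\ref{sec:proof_main} and Lemma~\ref{lem:system}, we have $\Lambda_n=\C^2\otimes(y+c_n\tilde y)$, where $c_n\to0$ and $y,\tilde y$ are real solutions with $\det(y,\tilde y)=1$. Let $s_j\to\infty$ be zeros of $\tilde u$, and fix $\ell>0$. Then $\tilde y$ is bounded on the intervals $[s_j,s_j+\ell]$, so that $|y|$ is bounded from below on them. Along a subsequence, $y(s_j+\tau)/|y(s_j)|$ converges uniformly on $[0,\ell]$ to $(u_0+2v_0\tau,v_0)$, with $(u_0,v_0)\neq0$. The gaps between the times $T_n=\log n$ tend to zero. Hence~\eqref{eq:cone} gives
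$$|v_0|\geq c\,|(u_0+2v_0\tau,v_0)|\qquad\text{for all $\tau\in[0,\ell]$.}$$
This is impossible if $\ell>1/c$. The proof of Theorem~\ref{thm:positive} is complete.

\subsubsection*{Step 3. Proof of {\rm (i)} and {\rm (ii)} in Theorem~\ref{thm:signed}}
For (i) we may assume that $\mu-\delta_0\leq0$ everywhere, since the property is local. Then $m\leq-w$, so that $q\leq0$ for large $t$ and~\eqref{eq:form} holds.

For (ii), let $\overline m$ be defined like $m$, with $|\mu|$ in place of $\mu$. It is non-increasing, and $\overline m=o(t^{-1/2})$ by~\eqref{eq:small_o} and~\eqref{eq:conv}. We have $w\leq\overline m$ and $\int_t^\infty w\leq2\overline m(t)$, hence $\int_t^\infty w^2=o(1/t)$. For $\varphi$ supported in $(t_1,\infty)$, an integration by parts and Hardy's inequality $\int\varphi^2/t^2\leq4\int\varphi'^2$ give $\int w^2\varphi^2\leq o(1)\int\varphi'^2$ as $t_1\to\infty$. By~\eqref{eq:coeff},
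$$\int\frac{(\varphi'-\rho\varphi)^2}p-\int q\varphi^2=\Big(\frac12+o(1)\Big)\int\varphi'^2-\int m\varphi^2 .$$
By~\eqref{eq:conv}, the upper and lower limits of $t^2m$ lie between those of $t^2M$. The result follows from~\eqref{eq:form}, since the constant $4$ in Hardy's inequality is optimal on every half-line.

\subsubsection*{Step 4. Proof of {\rm (iii)}}
Let $t_j=4^j$ and $c_j=\kappa2^{-j}$, where $\kappa$ is a large constant. We add to $\delta_0$ the neutral layers $3c_j\omega_3\,d\omega$ carried by the spheres of radius $e^{-t_j}$, $j\geq1$. The resulting measure has $\mu(B_r)=1$ and $|\mu|(B_r\setminus\{0\})=O(|\log r|^{-1/2})$. Moreover $m=0$ and
$$U=\omega_3\sum_jc_j\theta(t-t_j),\qquad\theta(t)=\min(e^t,e^{-2t}),\qquad w=\frac32\sum_jc_je^{-|t-t_j|}.$$
We test~\eqref{eq:form} with $\varphi_j=(1-4|t-t_j|/t_j)_+$. On its support $w\leq Cc_je^{-|t-t_j|}$. Since $p\to2$ and $\rho=O(w^2)$, the right side of~\eqref{eq:form} is $(4+o(1))/t_j$.

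To compute the left side we use $q=-B_{21}$ and~\eqref{eq:B}. Here $B_0=-A+O(w)$, and the lower left blocks of $B_0$ and of $[S,A]$ vanish. An integration by parts gives $\int S'\varphi_j^2=O(c_j^2/t_j)$. For a unit vector $\xi\in\C^2$ we thus have
$$\int q\varphi_j^2=-\int\pscal{\xi,E_{21}\xi}\,\varphi_j^2+o(c_j^2).$$
By the definition of $E$, the value of $-\pscal{\xi,E_{21}\xi}$ at time $t_j+s$ is $\pscal{Ue_+\xi,QF_j}$, where $F_j\in\cN$ is determined by $PF_j(t_j+s)=e_+\xi$. Fix $s$. Since $Ae_+\xi=0$, \eqref{eq:center2} gives $F_j(t_j+\cdot)\to e_+\xi$ in $e^{\eta|t|}H^1$, with the small $\eta$. Also $U(t_j+\cdot)/c_j$ tends to $\omega_3\theta$ and is bounded by $Ce^{|t|}$. We can therefore pass to the limit in $L[1]QF_j=Q(W-1)F_j$, as $L[1]$ is invertible on $\Ran Q$ for the weight $e^{-3|t|/2}$. We find that $QF_j(t_j+\cdot)/c_j$ converges in $e^{3|t|/2}H^1$ to the solution $b=Qb$ of
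$$L[1]b=\theta\,e_+\psi,\qquad\psi=Q(\omega_3\xi)=\omega_3\xi-\tfrac13(\sigma\cdot\omega)\sigma_3\xi.$$
We have $\psi\neq0$ and $K\psi=2\psi$. A direct computation shows that
$$b=\lambda\,e_+\psi-\tfrac13\lambda'\,e_-\psi,\qquad\lambda=\big(1-\tfrac13\partial_t^2\big)^{-1}\theta>0.$$
As $e_+\psi$ and $e_-\psi$ are orthogonal, $-c_j^{-2}\pscal{\xi,E_{21}(t_j+s)\xi}$ tends to $|\psi|^2\theta(s)\lambda(s)$. Since $E=O(w^2)$, dominated convergence gives
$$\int q\varphi_j^2=\frac{c_*\kappa^2+o(1)}{t_j},\qquad c_*=|\psi|^2\int_\R\theta\lambda>0,$$
where $c_*$ does not depend on $\kappa$. If $c_*\kappa^2>4$, then~\eqref{eq:form} fails for all large $j$, and the origin is oscillating. This ends the proof of Theorem~\ref{thm:signed}.\qed

\begin{thebibliography}{99}

\bibitem{AQ} H.~Ammari and J.~Qiu, \emph{The concentration conjecture for Dirac-Coulomb operators}, arXiv:2610.28193 (2026).

\bibitem{DELV} J.~Dolbeault, M.~J. Esteban, M.~Loss and L.~Vega, \emph{An analytical proof of Hardy-like inequalities related to the Dirac operator}, J. Funct. Anal. 216 (2004), 1--21.

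\bibitem{DES} J.~Dolbeault, M.~J. Esteban and \'E.~S\'er\'e, \emph{Distinguished self-adjoint extension and eigenvalues of operators with gaps. Application to Dirac-Coulomb operators}, J. Spectr. Theory 13 (2023); arXiv:2206.11679.

\bibitem{Eastham} M.~S.~P. Eastham, \emph{The asymptotic solution of linear differential systems. Applications of the Levinson theorem}, Oxford University Press, 1989.

\bibitem{ELS19} M.~J. Esteban, M.~Lewin and \'E.~S\'er\'e, \emph{Domains for Dirac-Coulomb min-max levels}, Rev. Mat. Iberoam. 35 (2019), 877--924.

\bibitem{ELS21} M.~J. Esteban, M.~Lewin and \'E.~S\'er\'e, \emph{Dirac-Coulomb operators with general charge distribution. I. Distinguished extension and min-max formulas}, Ann. H. Lebesgue 4 (2021), 1421--1456. We use the numbering of arXiv:2003.04004.

\bibitem{ELS21b} M.~J. Esteban, M.~Lewin and \'E.~S\'er\'e, \emph{Dirac-Coulomb operators with general charge distribution. II. The lowest eigenvalue}, Proc. London Math. Soc. 123 (2021), 345--383.

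\bibitem{EL} M.~J. Esteban and M.~Loss, \emph{Self-adjointness for Dirac operators via Hardy-Dirac inequalities}, J. Math. Phys. 48 (2007), 112107.

\bibitem{Hartman} P.~Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem{Hogreve} H.~Hogreve, \emph{The overcritical Dirac-Coulomb operator}, J. Phys. A 46 (2013), 025301.

\bibitem{Klaus} M.~Klaus, \emph{Dirac operators with several Coulomb singularities}, Helv. Phys. Acta 53 (1980), 463--482.

\bibitem{KM} V.~Kozlov and V.~Maz'ya, \emph{Differential equations with operator coefficients}, Springer, 1999.

\bibitem{LM} R.~B. Lockhart and R.~C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 409--447.

\bibitem{Nenciu76} G.~Nenciu, \emph{Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms}, Comm. Math. Phys. 48 (1976), 235--247.

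\bibitem{Nenciu77} G.~Nenciu, \emph{Distinguished self-adjoint extension for Dirac operator with potential dominated by multicenter Coulomb potentials}, Helv. Phys. Acta 50 (1977), 1--3.

\bibitem{Thaller} B.~Thaller, \emph{The Dirac equation}, Springer, 1992.

\bibitem{Wust} R.~W\"ust, \emph{Distinguished self-adjoint extensions of Dirac operators constructed by means of cut-off potentials}, Math. Z. 141 (1975), 93--98.

\end{thebibliography}

\end{document}
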